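# A short proof of the Erdős–Szekeres theorem for high-dimensional permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linial and Simkin proved that every $k$-dimensional permutation of order $n$ has a monotone subsequence of length $\Omega_k(\sqrt n)$, and that this is tight for every $n$ and $k$. We prove both halves from scratch in less than a page. We also give short proofs of their two-parameter version and of their theorem on random permutations, with equal or better constants. Finally, we show that the extremal length is $\Theta(\min\{n,\sqrt{kn}\})$, with absolute constants.

## 1. Introduction

Write $[n]=\{0,1,\dots,n-1\}$. A *$k$-dimensional permutation of order $n$* [5] is a set $G\subseteq[n]^{k+1}$ that meets every axis-parallel line exactly once. Equivalently, $G$ is the graph of a function $f:[n]^k\to[n]$ that is bijective in each variable separately. Let $L_n^k$ be the family of these sets.

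A *monotone subsequence* of $G$ is a sequence of points of $G$ that is strictly monotone in each of the $k+1$ coordinates. Its *type* is the vector in $\{+,-\}^{k+1}$ recording the directions. Let $H(G)$ be the greatest length of a monotone subsequence. For $k=1$, the minimum of $H$ is $\lceil\sqrt n\rceil$ by the theorem of Erdős and Szekeres [3].

### Previous results

The main theorem of Linial and Simkin [6, Theorem 4] states that $\min_{G\in L_n^k}H(G)=\Theta_k(\sqrt n)$. For fixed $k\ge2$, their proof gives
$$\left\lfloor\sqrt{\frac{n}{3(k-1)}}\right\rfloor\le\min_{G\in L_n^k}H(G)\le(2+o(1))\sqrt{(k+1)n}.$$
They also prove two companion results.

* **Two prescribed types** [6, Theorem 12]. Let $k\ge2$, and let the types $c,c'$ differ in exactly one coordinate. If $RS<n/(3(k-1))$, every $G$ has a subsequence of type $c$ and length $R$, or one of type $c'$ and length $S$. If $R,S\ge9(k+10)$ and $RS>5kn$, some $G$ has neither.
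* **Random permutations** [6, Theorem 13]. For uniformly random $G\in L_n^k$, the ratio $H(G)/n^{k/(k+1)}$ lies in $[\frac1{k+2},e+\varepsilon]$ with probability $1-o(1)$. Its mean lies between $1-\frac{1+\ln k}{k+1}-o(1)$ and $e+o(1)$.

Numbering and constants are quoted from the February 2016 preprint of [6]. I know of no proofs of these results other than theirs. Later work on arrays, such as [2], concerns a different notion of monotonicity.

### What is new

The main contribution is a simpler proof of the main theorem, in the following form.

**Theorem 1.** *Let $n,k\ge1$.*

*(a) Every $G\in L_n^k$ satisfies $H(G)\ge\sqrt{n/3}$.*

*(b) Let $1\le b\le n$ be an integer and put $q=\lfloor n/b\rfloor$. Some $G\in L_n^k$ satisfies*
$$H(G)\le1+q+kn/q.$$
*In particular, for fixed $k$, taking $b\sim\sqrt{n/k}$ gives $H(G)\le(2+o(1))\sqrt{kn}$.*

For the lower bound, [6] applies a consequence of Dilworth's theorem twice and bounds the resulting common antichain by induction. We replace these steps with one direct count, using the labels from Seidenberg's proof [7] of the classical theorem. The three-cell configuration behind the count is the one in [6, Lemma 8]. We also need only one two-dimensional slice of $G$. As I recall, the journal version of [6] does this too, so I claim no novelty for that step or for the constant $1/\sqrt3$.

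The larger simplification is in the construction. In [6] it is a linear congruence for prime $n$, analysed by separating increasing from decreasing coordinates and considering three cases of wrap-around. Composite $n$ is then treated either with a theorem on primes in short intervals [1], or with a modified construction and a second case analysis that gives a worse constant. We keep from [6] the form $f(x)=\pi(x_1+\dots+x_k \bmod n)$ and the use of $\ell_1$-length, but obtain $\pi$ from the standard colouring of a power of a cycle. One argument then covers every $n$ and every type. It uses no number theory and gives a better constant.

Section 2 contains the entire proof of Theorem 1. The remaining sections prove three supplements.

**Theorem 2.** *Let the types $c,c'$ differ in exactly one coordinate, and let $R,S$ be positive integers. If $3(R-1)(S-1)<n$, every $G\in L_n^k$ has a subsequence of type $c$ and length $R$, or one of type $c'$ and length $S$. If $R,S>k$ and $(R-k)(S-k)\ge kn$, some $G\in L_n^k$ has neither.*

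This contains [6, Theorem 12], since the hypotheses of its second part give $(R-k)(S-k)\ge(8/9)^2RS>kn$.

**Theorem 3.** *Fix $k\ge1$ and $\varepsilon>0$, and put $\gamma_k=k^{k/(k+1)}/(k+1)$. For uniformly random $G\in L_n^k$, the ratio $H(G)/n^{k/(k+1)}$ lies in $[\gamma_k-\varepsilon,e+\varepsilon]$ with probability $1-o(1)$. Its mean lies between $\gamma_k-o(1)$ and $e+o(1)$.*

This contains [6, Theorem 13], since $\gamma_k>\frac1{k+2}$ and
$$\gamma_k=\Big(1-\frac1{k+1}\Big)e^{-(\ln k)/(k+1)}\ge1-\frac{1+\ln k}{k+1}.$$

Linial and Simkin ask for the best constants in their main theorem. The next result, which appears to be new, determines the dependence on $k$ up to an absolute factor.

**Theorem 4.** *For all $n,k\ge1$,*
$$\tfrac1{23}\min\{n,\sqrt{kn}\}\le\min_{G\in L_n^k}H(G)\le4\min\{n,\sqrt{kn}\}.$$

## 2. Proof of Theorem 1

### The lower bound

A *chain* in an array is a sequence of filled cells, each strictly below and strictly to the right of the previous one. We allow empty cells only for use in Section 5.

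**Lemma.** *Let $F$ cells of an array with $u$ rows and $v$ columns be filled with numbers, none repeated within a row. Let $r$ and $s$ be the greatest lengths of chains with strictly increasing and strictly decreasing entries, respectively. Then $F\le(2u+v)rs$.*

*Proof.* Label each filled cell with the lengths of the longest increasing chain and the longest decreasing chain ending there. There are at most $rs$ labels. If two cells form a chain and have different entries, then their labels differ, because the second cell extends one of the two longest chains ending at the first.

In each row, cross out the last two cells bearing each label (or the only such cell). This removes at most $2urs$ cells.

The remaining cells of any column have distinct labels. Indeed, if two shared a label, the lower one would be followed in its row by two crossed-out cells with that label. Each of these forms a chain with the upper cell, and at least one differs from it in entry, a contradiction. So at most $vrs$ cells remain. ∎

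Let $G$ be the graph of $f$. Apply the lemma to the $n\times n$ array with entry $f(i,\dots,i,j)$ in row $i$ and column $j$. We get $n^2\le3nrs$, that is,
$$rs\ge n/3.\tag{1}$$
Increasing and decreasing chains give subsequences of $G$ of types $(+,\dots,+,+)$ and $(+,\dots,+,-)$. This proves (a).

### The construction

Cut $[n]$ into $b$ intervals, each of length $q$ or $q+1$. Colour each element by its position in its interval. There are at most $q+1$ colours. Distinct elements of the same colour are at distance at least $q$ modulo $n$, because they are as far apart as the first elements of their intervals.

List the elements of $[n]$ in increasing order of colour, breaking ties arbitrarily. Let $\pi(z)\in[n]$ be the place of $z$ in the list, and define
$$f(x)=\pi\big(\sigma(x)\bmod n\big),\qquad\sigma(x)=x_1+\dots+x_k.$$
This function is bijective in each variable, so its graph $G$ lies in $L_n^k$. Give the point $(x,f(x))$ the colour of $\sigma(x)\bmod n$.

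Along a monotone subsequence, $f$ is strictly monotone. Hence the colour is weakly monotone and changes at most $q$ times. At every other step $x\to x'$, the residues of $\sigma(x)$ and $\sigma(x')$ are distinct and have the same colour, so
$$\|x-x'\|_1\ge|\sigma(x)-\sigma(x')|\ge q.$$
Each of the $k$ coordinates of $x$ moves monotonically, so the $\ell_1$-lengths of all steps add up to less than $kn$. There are therefore at most $q+kn/q$ steps. This proves (b). ∎

## 3. Two prescribed types: proof of Theorem 2

By permuting and reflecting coordinates, we may assume $c=(+,\dots,+,+)$ and $c'=(+,\dots,+,-)$. The first assertion then follows from (1).

For the second, use the construction above, listing the elements of each colour in decreasing order. Then $\pi$ is increasing on each interval and decreasing on each of the $\lceil n/b\rceil$ colour classes. Call $\lfloor\sigma(x)/n\rfloor\in[k]$ the *lap* of $x$. Along a subsequence of either type, $\sigma$ strictly increases, so $\sigma\bmod n$ strictly increases within each lap.

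* A subsequence of type $c'$ visits each interval at most once per lap. Its length is at most $kb$.
* Along a subsequence of type $c$, neither the colour nor the lap decreases, and each step increases at least one of them. Its length is at most $\lceil n/b\rceil+k-1$.

Take $b=\min\{n,\lfloor(S-1)/k\rfloor\}$, so that $kb<S$. Since $\lfloor(S-1)/k\rfloor\ge(S-k)/k$, we have
$$n/b\le\max\{1,\,kn/(S-k)\}\le R-k.$$
Hence $\lceil n/b\rceil+k-1<R$. ∎

## 4. Random permutations: proof of Theorem 3

The random relabelling, the union bound and the second-moment estimate for one diagonal cube follow [6]. The new step is that two cubes are almost independent. This lets Chebyshev's inequality replace both the generalized Chernoff bound [4] used there and the argument converting an upper-tail bound into a lower-tail bound.

Put $d=k+1$ and $N=n^{k/d}$. Fix $G_0\in L_n^k$, choose independent uniform permutations $\pi_1,\dots,\pi_d$ of $[n]$, and let
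$$G=\{x:(\pi_1(x_1),\dots,\pi_d(x_d))\in G_0\}.$$
All estimates below are uniform in $G_0$. This suffices, since a uniformly random $G_0$ gives a uniformly random $G$.

Suppose that, for some $i$, the points $x^1,\dots,x^\ell$ have distinct $i$-th coordinates. Then
$$\Pr(x^1,\dots,x^\ell\in G)\le\frac{(n-\ell)!}{n!},\quad\text{with equality if }\ell=1.\tag{2}$$
Indeed, once the other permutations are fixed, the event prescribes the values of $\pi_i$ at $\ell$ distinct arguments.

**Upper bound.** Let $\ell=\lceil(e+\varepsilon)N\rceil$. Up to reversal, there are $2^k\binom n\ell^d$ monotone sequences of length $\ell$ in $[n]^d$. By (2) and $\ell!\ge(\ell/e)^\ell$,
$$\Pr(H(G)\ge\ell)\le\frac{2^k}{\ell!}\binom n\ell^k\le2^k\Big(\frac{eN}{\ell}\Big)^{d\ell}=o(1/n).$$
Since $H(G)\le n$, this gives the upper bounds both in probability and in mean.

**Lower bound.** For $k=1$, Theorem 1(a) suffices, as $\gamma_1=1/2<1/\sqrt3$. Let $k\ge2$, and put
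$$m=\lceil(kn)^{1/d}\rceil,\qquad T=\lfloor n/m\rfloor\sim k^{-1/d}N.$$
For $j\in[T]$, let $Z_j$ be the indicator that $G$ meets the cube $\{jm,\dots,jm+m-1\}^d$. Taking one point from each such cube shows that $H(G)\ge Z:=\sum_jZ_j$.

A *random box* is a product of $d$ independent uniform $m$-subsets of $[n]$. The permutations map each cube to a random box, so each $Z_j$ has mean
$$p=\Pr(\text{a random box meets }G_0).$$
Let $X$ count the points of $G$ in one cube. Any two distinct points differ in some coordinate, so (2) gives
$$\mathbb EX=\frac{m^d}{n}\to k,\qquad\mathbb E[X(X-1)]\le\frac{m^{2d}}{n(n-1)}\to k^2.$$
By Cauchy–Schwarz, $p\ge(\mathbb EX)^2/\mathbb E[X^2]\ge k/(k+1)-o(1)$.

The images of two different cubes are distributed as two independent random boxes, conditioned to have disjoint sides in every coordinate. For independent boxes this condition fails with probability at most $\delta=dm^2/n$, and $\delta=o(1)$ because $d\ge3$. Hence for $i\ne j$,
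$$\mathbb E[Z_iZ_j]\le\frac{p^2}{1-\delta}=p^2+o(1).$$
Thus $\operatorname{Var}Z=o(T^2)$, while $\mathbb EZ=pT\ge(\gamma_k-o(1))N$. The lower bound in mean is immediate, and Chebyshev's inequality gives it in probability. ∎

## 5. Dependence on the dimension: proof of Theorem 4

We use repeatedly that $\lfloor z\rfloor\ge z/2$ for $z\ge1$.

**Upper bound.** If $k>n$, use $H(G)\le n$. Otherwise put $y=\sqrt{kn}$ and take $b=\lfloor\sqrt{n/k}\rfloor$ in Theorem 1(b). Then $y/2\le q\le2y$, so $1+q+y^2/q\le1+5y/2\le4y$.

**Lower bound.** We apply the lemma in many disjoint pairs of coordinates and concatenate the resulting subsequences. The bound is trivial for $n<8$, so assume $n\ge8$. Put
$$t=\min\{\lceil k/2\rceil,\lfloor n/8\rfloor\},\qquad u=\Big\lfloor\frac n{8t}\Big\rfloor,\qquad w=tu\le\frac n8,$$
and let $M=\{w,\dots,n-w-1\}$. Since $2t\le k+1$, we can choose disjoint ordered pairs of coordinates $P_0,\dots,P_{t-1}$.

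For $j\in[t]$, let $B_j\subseteq[n]^{k+1}$ consist of the points obtained by choosing $a\in\{ju,\dots,ju+u-1\}$ and giving

* the two coordinates in $P_j$ arbitrary values in $M$;
* the coordinates in $P_0,\dots,P_{j-1}$ the value $n-w+a$;
* all other coordinates the value $a$.

The value $a$ lies below $M$, the value $n-w+a$ lies above $M$, and the range of $a$ moves strictly upward with $j$. So for $i<j$, every point of $B_i$ is smaller in every coordinate than every point of $B_j$.

For $G\in L_n^k$, let $r_j(G)$ be the greatest length of a subsequence of $G\cap B_j$ that increases in every coordinate. Define $s_j(G)$ in the same way, except that the second coordinate of $P_j$ must decrease. Concatenation gives
$$H(G)\ge\sum_jr_j(G).\tag{3}$$

Fix $j$. Each of the $u$ choices of $a$ fixes all coordinates outside $P_j$. In the resulting plane, $G$ is the graph of a permutation of $[n]$, and at least $n-4w\ge n/2$ of its points lie in $M\times M$. Record each such point $(z,z')$ as the entry $z'$ in row $a$ and column $z$ of a $u\times(n-2w)$ array. No row repeats an entry, and $2u+(n-2w)\le n$. The lemma therefore gives $un/2\le n\,r_j(G)s_j(G)$, whence
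$$\frac{r_j(G)+s_j(G)}2\ge\sqrt{u/2}\qquad\text{for every }G\in L_n^k.\tag{4}$$

Now fix $G$. Independently for each $j$, with probability $1/2$, apply the reflection $z\mapsto n-1-z$ to the second coordinate of $P_j$. The resulting $G'\in L_n^k$ has $H(G')=H(G)$.

The $j$-th reflection preserves both $B_j$ and the distribution of $G'$, and it interchanges $r_j$ and $s_j$. So $\mathbb E\,r_j(G')=\mathbb E\,s_j(G')$, and by (4) both are at least $\sqrt{u/2}$. Taking expectations in (3) for $G'$ gives
$$H(G)\ge t\sqrt{u/2}\ge\sqrt{tn/32}\ge\sqrt{n\min\{k,n\}/512},$$
where we used $u\ge n/(16t)$ and $t\ge\min\{k,n\}/16$. Since $512<23^2$, the theorem follows. ∎

## References

1. R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes, II, *Proc. London Math. Soc.* 83 (2001), 532–562.
2. M. Bucić, B. Sudakov and T. Tran, Erdős–Szekeres theorem for multidimensional arrays, *J. Eur. Math. Soc.* 25 (2023), 2927–2947.
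3. P. Erdős and G. Szekeres, A combinatorial problem in geometry, *Compositio Math.* 2 (1935), 463–470.
4. R. Impagliazzo and V. Kabanets, Constructive proofs of concentration bounds, *APPROX–RANDOM 2010*, Lecture Notes in Comput. Sci. 6302, 617–631.
5. N. Linial and Z. Luria, An upper bound on the number of high-dimensional permutations, *Combinatorica* 34 (2014), 471–486.
6. N. Linial and M. Simkin, Monotone subsequences in high-dimensional permutations, *Combin. Probab. Comput.* 27 (2018), 69–83; arXiv:1602.02719.
7. A. Seidenberg, A simple proof of a theorem of Erdős and Szekeres, *J. London Math. Soc.* 34 (1959), 352.
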